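\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Gr}{\operatorname{Gr}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
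\newtheorem{lemma}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title{The Glasner exponent of a linear group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glasner proved that an infinite subset of the circle has arbitrarily dense integer dilates. Bulinski and Fish obtained a quantitative analogue for finitely generated irreducible groups $G\leq\SL_d(\bZ)$ with connected Zariski closure: any $\epsilon^{-C_G}$ points of $\bT^d$ have an $\epsilon$-dense image under $G$, for some unspecified constant $C_G$. We determine the best exponent for every such group up to a factor $O(\log n)$, where $n$ is the dimension of the Zariski closure. It lies between $d(d+1)/\min(d,n)$ and $35(d+d^2/n)\log n$. For Zariski dense subgroups of integral orthogonal groups in all sufficiently large dimensions we find the exact exponent, and show that the number of points required is $\epsilon^{-2d-2}$ up to a constant factor.
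\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A subset of $\bT^d=\bR^d/\bZ^d$ is \textit{$\epsilon$-dense} if it meets every open ball of radius $\epsilon$ in the supremum metric. Glasner \cite{Glasner} discovered that every infinite $Y\subset\bT$ has an $\epsilon$-dense integer dilate, for every $\epsilon>0$. Berend and Peres \cite{BP} gave a version for finite sets, and the correct exponent was then found by Alon and Peres.

\begin{thm}[Alon--Peres \cite{AP}]
Fix $\delta>0$. If $\epsilon$ is small enough, then every set of more than $\epsilon^{-2-\delta}$ points of $\bT$ has an $\epsilon$-dense integer dilate. The number $2$ cannot be lowered.
\end{thm}

We are interested in the number that replaces $2$ when dilations are replaced by a group of automorphisms of $\bT^d$.

\begin{mydef}
Let $G\leq\SL_d(\bZ)$. A finite set $Y\subset\bT^d$ is \textit{$\epsilon$-bad} if none of the sets $gY$, $g\in G$, is $\epsilon$-dense. Let $k_G(\epsilon)$ be the supremum of the sizes of $\epsilon$-bad sets. The \textit{Glasner exponent} of $G$ is
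$$\kappa(G)=\limsup_{\epsilon\to0}\frac{\log k_G(\epsilon)}{\log(1/\epsilon)}.$$
We call $G$ \textit{admissible} if $d\geq2$, $G$ is finitely generated, $G$ acts irreducibly on $\bR^d$, and its Zariski closure $\bfG$ is Zariski-connected.
\end{mydef}

Kelly and L\^e \cite{KL} carried the method of Alon and Peres over to the semigroup of all integer matrices. Dong proved that $\kappa(\SL_d(\bZ))\leq4d$ \cite{Dong1}, and proved the qualitative statement for Zariski dense subgroups \cite{Dong2}. Bulinski and Fish \cite{BF1} treated irreducible groups generated by unipotents, using a theorem on polynomial matrices which Shparlinski \cite{Shp} later sharpened. The most general quantitative result is the following.

\begin{thm}[Bulinski--Fish {\cite[Theorem A]{BF2}}]\label{thm: BF}
If $G$ is admissible then $\kappa(G)<\infty$.
\end{thm}

The bound on $\kappa(G)$ in \cite{BF2} comes from a constant in the equidistribution theorem of He and de Saxc\'e \cite{HdS1}. That constant depends on a random walk on $G$ and is not explicit. Kra and Schmieding \cite{KS}, and Fish and Sanadhya \cite{FS}, have recently drawn further qualitative conclusions for admissible groups, without estimating the exponent. To our knowledge the value of $\kappa(G)$ has not been determined for any admissible group.

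\subsection{The exponent for groups with connected Zariski closure}

Our first result makes Theorem~\ref{thm: BF} explicit, under the same hypotheses. Its two bounds are within a factor $70\log n$ of each other.

\begin{mainthm}\label{thm: general}
Let $G\leq\SL_d(\bZ)$ be admissible and let $n=\dim\bfG$. Then
$$\frac{d(d+1)}{\min(d,n)}\leq\kappa(G)\leq35\Big(d+\frac{d^2}{n}\Big)\log n.$$
\end{mainthm}

Since $3\leq n<d^2$, we get $\kappa(G)\leq40d^2$ however thin $G$ is. This has the right order of magnitude: the action of $\SL_2(\bZ)$ on binary forms of degree $d-1$ has $n=3$, so its exponent is at least $d(d+1)/3$. For the particular group $\SL_d(\bZ)$, Dong's upper bound is better than ours.

\begin{eg}[Proof of the lower bound in Theorem~\ref{thm: general}]
We adapt the Farey fraction example from the circle (see \cite{BP,AP}). The orbit of a point of prime order $p$ has $O_G(p^{\min(d,n)})$ elements. Put $P=c\epsilon^{-d/\min(d,n)}$ with $c=c(G)$ small. If $p\leq P$, such an orbit misses a uniformly random ball of radius $\epsilon$ with probability at least $1/2$. Hence some ball is missed by the orbits of at least half of the points of prime order at most $P$. This gives $k_G(\epsilon)\gg P^{d+1}/\log P$.
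\end{eg}

\subsection{The sharp bound for orthogonal groups}

The example suggests that short orbits might be the only obstruction, so that the lower bound in Theorem~\ref{thm: general} would be the truth. This fails for the groups of indefinite quadratic forms, which are the examples singled out in \cite{BF2}. For them Theorem~\ref{thm: general} gives the lower bound $d+1$, whereas the exponent is twice as large.

\begin{mainthm}\label{thm: orthogonal}
There is an absolute constant $d_0$ with the following property. Let $Q$ be a non-degenerate indefinite integral quadratic form in $d\geq d_0$ variables, and let $G\leq\SO_Q(\bZ)$ be finitely generated and Zariski dense in $\SO_Q$. Then there are $c_G,C_G>0$ such that for all small $\epsilon$
$$c_G\,\epsilon^{-2d-2}\leq k_G(\epsilon)\leq C_G\,\epsilon^{-2d-2}.$$
In particular $\kappa(G)=2d+2$. The lower bound holds for every $d\geq3$.
\end{mainthm}

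\begin{eg}[Proof of the lower bound in Theorem~\ref{thm: orthogonal}]
Let $Y$ be the set of points $x/q$ of exact order $q\leq c\epsilon^{-2}$ such that $Q(x)/q$ is at distance at least $1/10$ from $\bZ$. This set is $G$-invariant. For small $c$ it misses the ball of radius $\epsilon$ about $0$, because $\|x\|_\infty<\epsilon q$ implies $|Q(x)|/q\ll\epsilon^2q$.

It remains to count $Y$. For large $q$, a suitable multiple $h$ of a fixed non-isotropic vector has $2|Q(h)|/q=1/2+o(1)$. Since $Q(x)-2Q(x+h)+Q(x+2h)=2Q(h)$, at least a third of all $x$ modulo $q$ satisfy the condition on $Q(x)/q$. The proportion of $x$ with $\gcd(x,q)>1$ is at most $\sum_pp^{-3}<1/4$. Summing over $q$ gives $|Y|\gg\epsilon^{-2d-2}$.
\end{eg}

Our results leave three gaps. We do not remove the factor $\log n$ in Theorem~\ref{thm: general}. The value of $d_0$ given by our proof is very large, and we have not computed it. Finally, we do not find the exponent of $\SL_d(\bZ)$.

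\begin{question}
Is $\kappa(G)=O(d+d^2/n)$ for all admissible $G$? Can one take $d_0=3$? Is $\kappa(\SL_d(\bZ))=d+1$?
\end{question}

\subsection{Methods}

The difficulty in both upper bounds is that the ball missed by $gY$ may depend arbitrarily on $g$. For Theorem~\ref{thm: general} we multiply together the conditions coming from several elements $g$. These are chosen one at a time, using the non-divergence theorem of Kleinbock and Margulis \cite{KM}, so that the orbits of the relevant frequencies are transverse. We finish with a Jacobian and B\'ezout argument of the kind used for Fourier restriction to curves (see \cite{Drury}).

For Theorem~\ref{thm: orthogonal} we show that, after translating $Y$, one fixed ball is missed for many $g$. This step is a linearity test in the spirit of \cite{BLR}, and it uses a discrete form of Tomas' restriction argument \cite{Tomas} (compare \cite{Bourgain}). The circle method then shows that essentially only points of order $O(\epsilon^{-2})$ can avoid a fixed ball so often.

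\section{Tools}

Throughout, $G$ is admissible and $\epsilon$ is small in terms of $G$. Constants implied by $\ll$ may depend on $G$. We write $e(t)=e^{2\pi it}$, and $\|\cdot\|$ denotes the supremum norm or the corresponding distance to $0$ on a torus. Put $B(M)=\{m\in\bZ^d:0<\|m\|\leq M\}$. For a finite set $S$ of primes, $\bZ_S=\prod_{p\in S}\bZ_p$, and an \textit{$S$-number} is a positive integer whose prime factors lie in $S$. For a submodule or tuple of vectors $T$ in $\bZ_S^d$, let $D_r(T)$ be the $S$-number generating the ideal of $r\times r$ minors, or $\infty$ if there is none.

Subsets and translates of bad sets are bad. The transpose of $G$ is admissible. So is any subgroup of finite index, and it has the same Zariski closure and at least as many bad sets.

\begin{lemma}\label{lemma: semisimple}
The group $\bfG$ is semisimple, and no non-trivial $\bQ$-quotient of it has a compact group of real points.
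\end{lemma}

\begin{proof}
The image of $G$ in a $\bQ$-quotient is discrete and Zariski dense. If the real points are compact, the quotient is thus finite and connected, hence trivial. By irreducibility $\bfG$ is reductive. The real points of its centre lie in the division algebra $\operatorname{End}_G(\bR^d)$ and have determinant one, so they form a compact group. Hence $\bfG/[\bfG,\bfG]$ is trivial.
\end{proof}

Let $\widetilde{\bfG}$ be the simply connected cover of $\bfG$. A finite index subgroup of $G$ lifts to $\widetilde{\bfG}(\bZ)$. By strong approximation (Nori \cite{Nori}, Weisfeiler \cite{Weis}), the lift has open closure in $\widetilde{\bfG}(\widehat{\bZ})$. After passing to a subgroup of finite index we may therefore assume that $G\subset\bfG(\bR)^\circ$ and that the closure of $G$ in $\SL_d(\widehat\bZ)$ is a product
$$\Gamma=\prod_p\Gamma_p,$$
where $\Gamma_p$ is open in $\bfG(\bZ_p)$, and equals the image of $\widetilde{\bfG}(\bZ_p)$ for large $p$. For large $p$, the group $\Gamma_p$ then has bounded index in $\bfG(\bZ_p)$ and contains all of its elements that are trivial modulo $p$. We write $\bE_g$ and $\bP$ for Haar probability on $\Gamma$, and $\Gamma(b)$ for the kernel of reduction modulo $b$.

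\begin{thm}[He--de Saxc\'e]\label{thm: HdS}
\
\begin{enumerate}
\item[(i)] (See \cite[Corollary 1.2]{HdS2}.) Let a finitely generated group of automorphisms of $\bT^N$ have connected semisimple Zariski closure, and suppose it is unbounded on every non-zero invariant subspace of $\bR^N$. Then a point with non-dense orbit lies in the image of $\bQ^N+V$, for some proper invariant rational subspace $V$.
\item[(ii)] (See \cite[Theorem 1.2]{HdS1} and \cite[Lemma 3.2]{BF2}.) There is $C=C(G)$ such that $|\bE_ge(m\cdot gv)|\ll\|m\|q^{-1/C}$ for all non-zero $m\in\bZ^d$ and all $v\in\bT^d$ of order $q$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lemma: rational}
For every $\epsilon$-bad set there is an $\epsilon$-bad set of rational points of the same size.
\end{lemma}

\begin{proof}
List the set as a point $y\in(\bT^d)^k$, with $G$ acting diagonally. Write $y=y_0+y_1$ with $y_0$ rational and $y_1$ in an invariant subtorus $Z$ of least possible dimension. By Theorem~\ref{thm: HdS}(i) and Lemma~\ref{lemma: semisimple}, the orbit of $y_1$ under the stabiliser of $y_0$ is dense in $Z$. So $\overline{Gy}$ contains rational tuples arbitrarily close to $y$. Badness is a closed invariant condition, and having distinct coordinates is an open one.
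\end{proof}

From now on bad sets $Y$ consist of rational points. For $g\in\Gamma$ we choose $\alpha_g\in\bT^d$, depending only on $g$ modulo the common denominator of $Y$, such that
\begin{equation}\label{eq: hole}
\|gy-\alpha_g\|\geq\epsilon\quad\text{for all }y\in Y.
\end{equation}
We put $F_Y(\xi)=\bE_{y\in Y}e(\xi\cdot y)$ for $\xi\in\widehat\bZ^d$.

Finally we fix a test function. Take a non-zero real even $\varphi\in C_c^\infty((-\frac12,\frac12)^d)$, and $R_0\geq1$ so large that $(R_0^2-\|x\|_2^2)\widehat\varphi(x)^2$ has positive integral. Let $\widehat W$ be this function, normalised to have integral one. Then $W$ is real, smooth and supported in $[-1,1]^d$, with $W(0)=1$. Given $M$, put $w_m=W(m/M)$ and
\begin{equation}\label{eq: psi}
\psi(x)=\sum_{m\in B(M)}w_me(m\cdot x)=-1+M^d\sum_{j\in\bZ^d}\widehat W(M(x+j)).
\end{equation}
In particular $\psi(x)\leq-1$ when $\|x\|\geq R_0/M$.

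\section{Proof of the upper bound for connected Zariski closures}

In this section $M=\epsilon^{-1.01}$. By (\ref{eq: hole}) and (\ref{eq: psi}), for every fixed $K$,
\begin{equation}\label{eq: minus one}
\psi(gy-\alpha_g)=-1+O_K(M^{-K})\qquad(g\in\Gamma,\ y\in Y).
\end{equation}
Let $\fg$ be the Lie algebra of $\bfG$ and $\fg_\bZ$ its lattice of integer matrices. For non-zero $m\in\bZ^d$ put $L_m=\{X^\tp m:X\in\fg_\bZ\}$, and let $j(m)$ be the rank of $L_m$. Thus $1\leq j(m)\leq\min(d,n)$. We first reduce to a single denominator.

\begin{lemma}\label{lemma: one denominator}
An $\epsilon$-bad set $Y$ has a subset of size at least $M^{-10d}|Y|$, a translate of which lies in $\frac1q\bZ^d/\bZ^d$ for some $q\leq M^{O_G(1)}$.
\end{lemma}

\begin{proof}
Call $v$ \textit{biased} if $|\bE_ge(m\cdot gv)|>M^{-3d}$ for some $m\in B(M)$. Let $Y'\subset Y$ be maximal such that no difference of two distinct elements is biased. By (\ref{eq: minus one}) and Cauchy--Schwarz,
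$$1\ll M^d\sum_{m\in B(M)}\bE_g|F_{Y'}(g^\tp m)|^2\ll M^{2d}(|Y'|^{-1}+M^{-3d}).$$
So $|Y'|\ll M^{2d}$, and there is $y_0$ such that $y-y_0$ is biased for $\gg M^{-2d}|Y|$ points $y\in Y$. It suffices to show that biased points have at most $M^{7d+o(1)}$ different orders, all at most $M^{O_G(1)}$. The last bound is Theorem~\ref{thm: HdS}(ii).

Let $\gamma$ run over a fixed finite subset of $G$ spanning the algebra generated by $G$, and $X$ over a basis of $\fg_\bZ$. The vectors $X^\tp\gamma^\tp m$ span $\bQ^d$ by irreducibility, so they have a non-zero $d\times d$ minor $D(m)\ll M^d$. Let $p\nmid D(m)$ be large, let $a\not\equiv0\bmod p$, and let $i\geq1$. We claim that $\bE_ge(m\cdot ga/p^i)\ll p^{-1/2}$. As $\fg(\bF_p)$ is spanned by nilpotent elements, there is a nilpotent $X$ such that $g\mapsto m\cdot gXa$ does not vanish identically on $\bfG$ modulo $p$. It therefore vanishes with probability $O(1/p)$. Fix any other $g$. If $i=1$, the average over the points $g\exp(tX)$, $t\in\bF_p$, is $O(p^{-1/2})$ by Weil's bound. If $i\geq2$, the average over the points $g(1+p^{i-1}tX)$ is zero. This proves the claim.

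Since $\Gamma$ is a product, the order of a biased point has radical at most $M^{6d+o(1)}\max_m|D(m)|\leq M^{7d+o(1)}$. Only $M^{o(1)}$ integers up to $M^{O_G(1)}$ have a given radical.
\end{proof}

Next we show that frequencies with small orbits are rare. Put $z=3(1+d/n)$.

\begin{lemma}\label{lemma: small orbits}
The number of $m\in B(M)$ with $j(m)=j$ is $\ll M^{zj}$.
\end{lemma}

\begin{proof}
We work over $\bC$ and replace $G$ by its transpose. It suffices to show that $\{m\in\bC^d:\dim\fg m=j\}$ has dimension at most $zj$.

For a subspace $V$, let $f(V)$ be the codimension of $\{X\in\fg:XV=0\}$. We claim that $f(V)\geq\frac nd\dim V$. The function $f(V)-\frac nd\dim V$ is submodular, so its minimisers are closed under sums, and the largest one is $\bfG$-invariant. It is therefore enough to treat invariant $V\neq0$. By irreducibility over $\bR$, either $V=\bC^d$ or $V\oplus\overline V=\bC^d$. In the second case $2f(V)=f(V)+f(\overline V)\geq n$. The claim follows.

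The stabiliser of $m$ is an algebraic subalgebra $\mathfrak h=\mathfrak s\oplus\mathfrak z\oplus\mathfrak u$ of codimension $j$. Here $\mathfrak s$ is semisimple, $\mathfrak z$ is toral and commutes with $\mathfrak s$, and $\mathfrak u$ is an ideal of nilpotent elements. As $\mathfrak u$ is orthogonal to $\mathfrak h$ for the Killing form, $\dim\mathfrak u\leq j$. So the centraliser of $\mathfrak z$ has codimension at most $2j$. This codimension is the number of roots that do not vanish on $\mathfrak z$, which is at least $2\dim\mathfrak z$. Hence $\mathfrak s$ has codimension at most $3j$. By the claim, the space $V$ of vectors killed by $\mathfrak s$ has dimension at most $3jd/n$. Thus $m$ lies in $\bfG V$, which has dimension at most $3j+3jd/n$. There are only finitely many conjugacy classes of semisimple subalgebras, so we are done.
\end{proof}

Write $\lambda_1(\Lambda)$ for the length of a shortest non-zero vector of a lattice $\Lambda$.

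\begin{thm}[Kleinbock--Margulis, see Theorem 5.2 and Proposition 3.2 in \cite{KM}]\label{thm: KM}
Let $(u_t)$ be a unipotent one-parameter subgroup of $\SL_d(\bR)$ and $\Lambda$ a unimodular lattice. Suppose that for every non-zero primitive subgroup $\Lambda'\leq\Lambda$, the covolume of $u_t\Lambda'$ is at least $1$ for some $t\in[0,T]$. Then $\{t\in[0,T]:\lambda_1(u_t\Lambda)<\tau\}$ has measure $O_d(\tau^{1/d^2}T)$.
\end{thm}

The group $\Gamma$ acts on the subgroups of index $D$ in $\bZ^d$ through reduction modulo $D$.

\begin{lemma}\label{lemma: nondivergence}
If $\Lambda\leq\bZ^d$ has index $D$, then $\bP(\lambda_1(g\Lambda)<\tau D^{1/d})\ll\tau^{1/d^2}$, uniformly in $\Lambda$.
\end{lemma}

\begin{proof}
Let $H=\bfG(\bR)^\circ$ and $G'=H\cap\SL_d(\bZ)\cap\Gamma$. Then $G'$ is dense in $\Gamma$. It contains the image of a congruence subgroup of $\widetilde\bfG$, so it is a lattice in $H$ by the theorem of Borel and Harish-Chandra. Let $G''\leq G'$ be the stabiliser of $\Lambda$, and $\nu$ the invariant probability measure on $H/G''$.

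Choose a unipotent $(u_t)\subset H$ that is non-trivial in each non-compact simple factor. Suppose that a rational subspace $V$ is invariant under $h^{-1}u_th$ for a set of $h$ of positive measure. By analyticity it is invariant under all the non-compact factors. These then lie in the normal $\bQ$-subgroup stabilising every $\gamma V$, $\gamma\in G$. By Lemma~\ref{lemma: semisimple} this subgroup is $\bfG$, so $V$ is $0$ or $\bR^d$.

Hence, for almost every $h$, the covolume of each proper non-zero primitive subgroup of $D^{-1/d}h\Lambda$ tends to infinity under $u_t$. Only finitely many start with covolume below $1$, so Theorem~\ref{thm: KM} applies for all large $T$. Fatou's lemma and the invariance of $\nu$ give
$$\nu\{h:\lambda_1(h\Lambda)<\tau D^{1/d}\}\ll\tau^{1/d^2}.$$
Fix a bounded neighbourhood $O$ of $1$ in $H$ that injects into $H/G'$. The sets $O\gamma G''$, $\gamma\in G'/G''$, are disjoint and have measure $\gg[G':G'']^{-1}$. On each of them $\lambda_1(h\Lambda)\asymp\lambda_1(\gamma\Lambda)$. The lemma follows.
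\end{proof}

Now fix $q\leq M^{O_G(1)}$, and let $S$ be the set of primes dividing $2q$. Then $C^{|S|}=M^{o(1)}$ for every constant $C$. For the rest of the section we replace $\Gamma$ by $\prod_{p\in S}\Gamma_p$. The point of the next lemma is that one set of elements $g$ works for all frequencies at once.

\begin{lemma}[Transversality]\label{lemma: transverse}
Let $1\leq u\leq d$ and let $\pi:\bZ_S^d\to\bZ_S^u$ be linear and surjective. There is $\Omega_\pi\subset\Gamma$ with $\bP(\Omega_\pi)\geq1/2$ such that for all $g\in\Omega_\pi$ and $m\in B(M)$,
$$D_r(\pi g^\tp L_m)\ll M^{8dr/u},\qquad\text{where }r=\lceil j(m)u/(2d)\rceil.$$
\end{lemma}

\begin{proof}
For an $S$-number $N$, the lattice $\Lambda_N(g)=\{x\in\bZ^d:\pi g^\tp x\equiv0\bmod N\}$ has index $N^u$. Let $\Omega_\pi$ be the set of $g$ with $\lambda_1(\Lambda_N(g))\geq M^{-1}N^{3u/(4d)}$ for every $N$. By Lemma~\ref{lemma: nondivergence} for the transposed group, its complement has measure
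$$\ll M^{-1/d^2}\prod_{p\in S}\big(1-p^{-1/(4d^3)}\big)^{-1}=o(1).$$
Let $g\in\Omega_\pi$ and $j=j(m)$. Suppose $N$ divides the $r$-th elementary divisor of $\pi g^\tp L_m$. Then $L_m\cap\Lambda_N(g)$ has index at most $N^{r-1}$ in $L_m$, and $L_m$ has covolume $\ll M^j$. By Minkowski's theorem,
$$M^{-1}N^{3u/(4d)}\ll MN^{(r-1)/j}\leq MN^{u/(2d)}.$$
So $N\ll M^{8d/u}$, and this bounds each of the first $r$ elementary divisors.
\end{proof}

Given $m_1,\dots,m_s$ and $\bfg=(g_1,\dots,g_s)\in\Gamma^s$, put $\Xi_s(\bfg)=\sum_ig_i^\tp m_i$, and let $T_s(\bfg)$ be the $\bZ_S$-span of the sets $g_i^\tp L_{m_i}$.

\begin{lemma}\label{lemma: density}
Let $s\leq d$. Restrict Haar measure on $\Gamma^s$ to the set where $D_d(T_s(\bfg))\leq J$. Its image under $\Xi_s$ has density at most $M^{o(1)}J$ on $\bZ_S^d$.
\end{lemma}

\begin{proof}
It suffices to show for each $p$ that the image of $|D_d(T_s(\bfg))|_p\,d\bfg$ on $\Gamma_p^s$ has density $O_G(1)$. Up to a bounded factor, $d\bfg$ is the canonical measure of the submanifold $\Gamma_p^s\subset\bZ_p^{sd^2}$. The differential of $\Xi_s$ maps the lattice of integral tangent vectors onto the $p$-component of $T_s(\bfg)$. Where it has rank $d$, its kernel is a primitive lattice of rank $sn-d$. So some set $I$ of $sn-d$ matrix entries restricts to an isomorphism from the kernel to $\bZ_p^I$. At such a point the map $(\Xi_s,\bfg_I):\Gamma_p^s\to\bZ_p^{sn}$ has Jacobian of absolute value $|D_d(T_s(\bfg))|_p$. Its fibres are linear sections of $\bfG^s$, so by B\'ezout's theorem they have $O_G(1)$ isolated points. Change variables and sum over the possible $I$.
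\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: general}]
By Lemma~\ref{lemma: one denominator} we may take $Y\subset\frac1q\bZ^d/\bZ^d$, at the cost of a factor $M^{10d}$. We construct frequencies $m_1,m_2,\dots\in B(M)$, integers $d=u_0>u_1>\cdots$, and probability measures $\nu_s$ on $\Gamma^s$ of density at most $2^s$. Writing $r_i=u_{i-1}-u_i$ and
$$U_s(y)=\int\prod_{i\leq s}e\big(m_i\cdot(g_iy-\alpha_{g_i})\big)\,d\nu_s(\bfg),$$
we will ensure that
\begin{equation}\label{eq: induction}
\bE_{y\in Y}|U_s(y)|\gg M^{-z\sum_{i\leq s}j(m_i)},\qquad D_{d-u_s}(T_s(\bfg))\ll M^{8d\sum_{i\leq s}r_i/u_{i-1}}\quad\nu_s\text{-a.e.}
\end{equation}
This is trivial for $s=0$. Suppose that it holds for $s$, and that $u_s>0$.

Put $T_s(\bfg)$ in Smith normal form, measurably in $\bfg$, and let $\pi$ be the projection to the last $u_s$ coordinates of the resulting basis. Define $\nu_{s+1}$ by sampling $\bfg$ from $\nu_s$ and then $g_{s+1}$ uniformly from $\Omega_\pi$. This does not involve $m_{s+1}$. Let $U^{(m)}$ be the function $U_{s+1}$ obtained from the choice $m_{s+1}=m$. By (\ref{eq: minus one}),
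$$\sum_{m\in B(M)}w_mU^{(m)}(y)=-U_s(y)+O_K(M^{-K})\qquad(y\in Y).$$
Group the terms according to $j(m)$. By Lemma~\ref{lemma: small orbits}, some $m$ has $\bE_y|U^{(m)}|\gg M^{-zj(m)}\bE_y|U_s|$. Take it as $m_{s+1}$, and take $r_{s+1}=\lceil j(m)u_s/(2d)\rceil\leq u_s$. Block triangular minors show that $D_{d-u_{s+1}}(T_{s+1})$ divides $D_{d-u_s}(T_s)\,D_{r_{s+1}}(\pi g_{s+1}^\tp L_m)$. So Lemma~\ref{lemma: transverse} gives (\ref{eq: induction}) for $s+1$.

The process stops with $u_s=0$ for some $s\leq d$. We have $j(m_i)\leq r_i\min(n,2d/u_{i-1})$, and therefore
$$\sum_ij(m_i)\leq\int_0^d\min(n,2d/u)\,du=2d\Big(1+\log\frac n2\Big),\qquad\sum_i\frac{r_i}{u_{i-1}}\leq1+\log d.$$
By Lemma~\ref{lemma: density}, $U_s$ is the Fourier transform of a function on $\bZ_S^d$ with $L^1$ norm at most $1$ and $L^\infty$ norm at most $M^{8d(1+\log d)+o(1)}$. By Plancherel's theorem the same quantity bounds $\sum_{y\in Y}|U_s(y)|^2\geq|Y|(\bE_y|U_s|)^2$. Together with (\ref{eq: induction}) this gives
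$$\frac{\kappa(G)}{1.01}\leq10d+12\Big(d+\frac{d^2}n\Big)\Big(1+\log\frac n2\Big)+8d(1+\log d).$$
Since $n\geq3$ and $1+\log d\leq\log n+d/n$, the three terms are at most $10$, $16$ and $8$ times $(d+d^2/n)\log n$.
\end{proof}

\section{Proof of the sharp bound for orthogonal groups}

After doubling $Q$, write $Q(x)=x^\tp Ax$ with $A$ integral and symmetric. The transposed group preserves the form $Q^*$ whose matrix is the adjugate of $A$. All the lemmas below apply to that pair as well.

Put $M=2R_0/\epsilon$, so that $\psi(x)\leq-1$ for $\|x\|\geq\epsilon/2$. Fix an $\epsilon$-bad set $Y$. Let $S$ consist of the primes up to $M$ and those dividing the denominators in $Y$, and replace $\Gamma$ by $\prod_{p\in S}\Gamma_p$. When we work on $\bZ_S$, all moduli and denominators are $S$-numbers. No constant depends on $S$.

\textit{In this section the constants in exponents written $O(1)$, $O(d)$ or $O(1/d)$ are absolute.} We first fix a small absolute constant $c>0$, and then take $d$ larger than an absolute constant.

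\subsection{Orbits and Gauss sums}

For $r\leq3$ and $\xi=(\xi_1,\dots,\xi_r)\in(\bZ_S^d)^r$, let $\Gr(\xi)$ be the list of the at most six numbers $Q(\xi_i)$ and $2\xi_i^\tp A\xi_j$, $i<j$. Let $\rho$ be a list of elements of $\bQ/\bZ$ with least common denominator $\ell$. Squaring and differencing gives the usual Gauss sum bound on a residue class modulo $t$:
\begin{equation}\label{eq: Gauss}
\big|\bE_{\xi\equiv\xi^0\bmod t}\,e(\rho\cdot\Gr(\xi)+\text{any linear phase})\big|\ll(\ell/t^2)^{-d/2}.
\end{equation}
Put $\Delta_q(x)=q1_{q\mid x}=\sum_{q\rho=0}e(\rho x)$, and extend $\Delta_q$ to lists by taking products. By (\ref{eq: Gauss}), the measures $\Delta_q(\Gr(\xi)-T)\,d\xi$ converge weakly as $q$ becomes more divisible. The limit $\lambda_T$ is a $\Gamma$-invariant measure on $\{\Gr=T\}$, and a product over $p\in S$. Summing (\ref{eq: Gauss}) over $\rho$ shows that, uniformly in $q$,
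\begin{equation}\label{eq: mass}
\text{each residue class modulo $t$ has mass}\ll t^{14-rd}.
\end{equation}
This remains true if we change the list $\Gr$ unimodularly and then drop some constraints.

\begin{lemma}\label{lemma: orbits}
There is a multiple $N_0=N_0(G)$ of $2\det A$ with the following property. Let $\bfm\in(\bZ_S^d)^r$ have $D=D_r(\bfm)<\infty$, and put $N=N_0D^3$ and $T=\Gr(\bfm)$.
\begin{enumerate}
\item[(i)] If $\Gr(\xi)=T$, $\xi\equiv\bfm\bmod Nb$, and $\xi$ is linearly independent modulo each $p\nmid Nb$, then $\xi\in\Gamma(b)\bfm$.
\item[(ii)] The law of $g\bfm$ is $K1_{\Gamma\bfm}\lambda_T$ for a constant $1\ll K\ll N^{3d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work at one prime, and take $N_0$ sufficiently divisible. Let $p\mid Nb$. Regard $a=\xi+\bfm$ and $h=\xi-\bfm$ as $d\times r$ matrices, so that $h^\tp Aa$ is antisymmetric. Choose a left inverse $P$ of $a$ with $2DP$ integral. Then
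$$X=A^{-1}\big(AhP-P^\tp h^\tp A+P^\tp h^\tp AaP\big)$$
lies in $\fg$, satisfies $Xa=h$, and is divisible by $N_0Db/(4\det A)$. So $(1-X)^{-1}(1+X)$ lies in $\Gamma_p$, is trivial modulo $b$, and sends $\bfm$ to $\xi$.

Let $p\nmid Nb$. Witt's theorem gives an isometry of $\bF_p^d$ sending $\bfm$ to $\xi$. We correct its determinant and spinor norm on a non-degenerate plane orthogonal to $\bfm$, so that it lifts to $\Gamma_p$. We may then assume $\xi\equiv\bfm\bmod p$, and the formula above finishes (i).

By (i) the orbit is open in $\{\Gr=T\}$, so $K=1/\lambda_T(\Gamma\bfm)$. For $p\mid N$, the differential of $\Gr$ at $\bfm$ has cokernel killed by $2D\det A$. By Hensel's lemma, $\Gr$ maps the class of $\bfm$ modulo $N$ uniformly onto a coset of an open subgroup. So the local factor of $\lambda_T(\Gamma\bfm)$ is at least $|N|_p^{rd}$. For $p\nmid N$ it is $1+O_G(p^{-2})$, by (\ref{eq: Gauss}) and (\ref{eq: mass}), because a proportion at most $p^{3-d}$ of tuples is dependent modulo $p$.
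\end{proof}

Most tuples of frequencies have small $D$. For $r\leq3$ and $1\leq D_0\leq M$,
\begin{equation}\label{eq: generic}
\text{the proportion of $\bfm\in B(M)^r$ with $D_r(\bfm)>D_0$ is}\ll D_0^{-d/4}.
\end{equation}
Indeed, $\bfm$ is linearly dependent with probability $\ll M^{-\lfloor d/3\rfloor}$, as one sees from disjoint minors. Otherwise its $d$ rows generate a lattice in $\bZ^r$ of some index $D$ with $D_r(\bfm)\leq D\ll M^3$. There are at most $D^6$ lattices of index $D$, and a random row lies in a given one with probability $\ll D^{-1/3}$. Now sum over $D>D_0$.

\begin{lemma}[Restriction]\label{lemma: restriction}
Let $r=1$, let $\omega$ be $\lambda_T$ or $\Delta_q(Q(\xi)-T)\,d\xi$, and let $s=2d/(d-5)\leq3$. Then $\|\widehat{\phi\omega}\|_{\ell^s}\ll\|\phi\|_{L^2(\omega)}$, and dually $\|\widehat f\|_{L^2(\omega)}\ll\|f\|_{\ell^{s'}}$.
\end{lemma}

\begin{proof}
Following \cite{Tomas}, we show that convolution with $\widehat\omega$ is bounded from $\ell^{s'}$ to $\ell^s$. Consider the terms $e(\rho(Q-T))$ of $\omega$ for which the order of $\rho$ lies in $[B,2B)$. Their sum is $\ll B^2$, and by (\ref{eq: Gauss}) its Fourier transform is $\ll B^{2-d/2}$. Interpolating between $\ell^2\to\ell^2$ and $\ell^1\to\ell^\infty$ gives the norm $\ll B^{2-(d/2)(1-2/s)}=B^{-1/2}$. Sum over dyadic $B$.
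\end{proof}

As a consequence, every set $Y'$ of at least $M^{2d}$ rational points satisfies
\begin{equation}\label{eq: energy}
\sum_{m\in B(M)}\bE_g|F_{Y'}(g^\tp m)|^2\ll M^{11-d}.
\end{equation}
To see this, write $m=tm_0$ with $m_0$ primitive. Let $f$ be the image under multiplication by $t$ of the uniform measure on $Y'$, so that $\|f\|_\infty\leq t^dM^{-2d}$. By Lemmas~\ref{lemma: orbits} and~\ref{lemma: restriction}, the term $m$ is $\ll\|f\|_{s'}^2\leq\|f\|_\infty^{1-5/d}\leq t^dM^{10-2d}$. For each $t\leq M$ there are $\ll(M/t)^d$ such terms.

The next lemma says that correlations along the orbit of a pair, or of a parallelogram, can only come from linear phases.

\begin{lemma}\label{lemma: correlation}
Let $r\in\{2,3\}$, let $\bfm$ and $N$ be as in Lemma~\ref{lemma: orbits}, and let $R\geq N^{12}$. If $r=3$, add a fourth vector $m_4=m_2+m_3-m_1$. Let $\phi_i:\Gamma m_i\to\bC$ be locally constant with $|\phi_i|\leq1$. Then
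$$\Big|\bE_g\prod_i\phi_i(gm_i)\Big|\ll R^{-d/4}+R^{O(d)}\sup_v\big|\bE_g\,\phi_1(gm_1)e(-v\cdot gm_1)\big|.$$
Here $v$ runs over rational points, and if $r=2$ only over those of order at most $R^{32}$.
\end{lemma}

\begin{proof}
Extend $\phi_i$ to a locally constant function on $\bZ_S^d$, bounded by $1$, which vanishes on the rest of the quadric $Q=Q(m_i)$. By Lemma~\ref{lemma: orbits}, the law of $g\bfm$ is $K\sum_t\mu(t)\chi_t\lambda_T$ with $K\ll R^{d/4}$. Here $t$ is squarefree and prime to $N$, and $\chi_t$ indicates that $\xi$ lies in $\Gamma\bfm$ modulo $N$ and is dependent modulo each $p\mid t$. By (\ref{eq: mass}), the terms $t>R$ contribute $\ll K\sum_{t>R}t^{17-d}\ll R^{-d/4}$. For $t\leq R$ we expand $\chi_t$ into at most $R^{6d}$ characters modulo $Nt$, and absorb them into the $\phi_i$.

Suppose $r=3$, and put $\xi_4=\xi_2+\xi_3-\xi_1$. The list $Q(\xi_1),\dots,Q(\xi_4),Q(\xi_1-\xi_2),Q(\xi_1-\xi_3)$ is a unimodular transform of $\Gr(\xi)$. Replace $\lambda_T$ by its approximation at level $q$, put $\Phi_i=\phi_i\Delta_q(Q-Q(m_i))$, and expand the last two constraints. We must bound the sum over $\rho,\rho'$ of the absolute values of
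$$I_{\rho,\rho'}=\int\prod_{i=1}^4\Phi_i(\xi_i)\,e\big(\rho Q(\xi_1-\xi_2)+\rho'Q(\xi_1-\xi_3)\big)\,d\xi_1d\xi_2d\xi_3.$$
By symmetry, suppose that the order $\ell$ of $\rho$ is at least that of $\rho'$. For fixed $h=\xi_3-\xi_1=\xi_4-\xi_2$, this is a bilinear form in a function of $\xi_1$ and a function of $\xi_2$. Its kernel $e(-2\rho\xi_1^\tp A\xi_2)$ is defined modulo $\ell$ and has operator norm $\ll\ell^{-d/2}$. Put $u_h(\xi)=|\Phi_1(\xi)\Phi_3(\xi+h)|$. By (\ref{eq: mass}) with four constraints,
$$\int\big\|\bE[u_h\mid\xi\bmod\ell]\big\|_2^2\,dh=\ell^d\int_{\xi\equiv\xi'\bmod\ell}u_h(\xi)u_h(\xi')\,d\xi\,d\xi'dh\ll\ell^{14}.$$
The same holds for $\Phi_2,\Phi_4$, so $I_{\rho,\rho'}\ll\ell^{14-d/2}$. The terms with $\ell>R^{30}$ thus sum to $\ll R^{-10d}$. This is acceptable even after multiplication by $KR^{1+6d}$.

In the remaining terms we expand the quadratic phase into characters. This leaves $R^{O(d)}$ expressions of the form
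$$\sum_v\prod_{i=1}^4\widehat{\Phi_i}(\pm v+v_i)\ll\|\widehat{\Phi_1}\|_\infty\prod_{i=2}^4\|\widehat{\Phi_i}\|_3\ll\|\widehat{\Phi_1}\|_\infty,$$
by Lemma~\ref{lemma: restriction}. As $q$ becomes more divisible, $\widehat{\Phi_1}$ converges uniformly to $\widehat{\phi_1\lambda_{Q(m_1)}}$ by (\ref{eq: Gauss}). Lemma~\ref{lemma: orbits}(ii) for the vector $m_1$ completes this case.

For $r=2$ we use the list $Q(\xi_1),Q(\xi_2),Q(\xi_1-\xi_2)$, and argue in the same way without $h$ and $\rho'$. The remaining expressions are now products $\widehat{\Phi_1}(v_1)\widehat{\Phi_2}(v_2)$. All characters that were introduced in such a term are defined modulo $Nt\ell\leq R^{32}$.
\end{proof}

We also need the following standard form of Weyl's inequality.

\begin{lemma}\label{lemma: Weyl}
Let $V$ be $W$ or $\widehat W$. Let $L$ be large, let $H$ be a fixed positive power of $L$, and let $t\leq H$. Suppose that
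$$\Big|\sum_{x\equiv x_1\bmod t}V\Big(\frac{x-x_0}L\Big)e(\theta Q(x)+\beta\cdot x)\Big|\geq(L/H)^d,$$
where $\theta\in\bT$ and $\beta\in\bT^d$. Then $\|\ell\theta\|\leq H^{O(1)}L^{-2}$ for some $1\leq\ell\leq H^{O(1)}$. If $x_0=0$, we may also require $\|\ell\beta\|\leq H^{O(1)}L^{-1}$.
\end{lemma}

\begin{proof}
Detecting the congruence by characters, we may take $t=1$. By differencing and Poisson summation, the square of the sum is
$$\ll_KL^d\sum_{h\in\bZ^d}(1+\|h\|/L)^{-K}(1+L\|2\theta Ah\|)^{-K}.$$
Looking at the coordinates of $2Ah$, we find $\gg LH^{-2}$ integers $|j|\ll LH$ with $\|j\theta\|\leq H/L$. Vinogradov's lemma \cite[Lemma 3.2]{GT} says that if $\|j\theta\|\leq\eta<\delta/4$ for a proportion $\delta$ of the integers $1\leq j\leq J$, then $\|\ell\theta\|\ll\eta\delta^{-O(1)}/J$ for some $\ell\ll\delta^{-O(1)}$. This gives the first claim, which is trivial unless $H^5\leq L$.

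Write $\theta=j/\ell+\theta'$. Then $e(jQ/\ell)$ is a combination of characters modulo $\ell$, and the Fourier transform of $V(x)e(\theta'L^2Q(x))$ decays rapidly beyond radius $H^{O(1)}$. Poisson summation gives the second claim.
\end{proof}

\subsection{From a moving ball to a fixed ball}

\begin{prop}\label{prop: fixed ball}
Suppose $|Y|\geq M^{2d}$. Then there are a rational point $v_*$, a vector $\beta$ with $\|\beta\|\leq M^{c-1}$, and an open and closed set $E\subset\Gamma$ with $\bP(E)\geq M^{-O(1)}$, such that
$$\psi(g(y-v_*)-\beta)\leq-1\qquad\text{for all }g\in E,\ y\in Y.$$
\end{prop}

\begin{proof}
Split $B(M)$ into its intersections with the orbits of $\Gamma^\tp$. By Lemma~\ref{lemma: orbits}, each class consists of the $m=tm_0$ with $t$ given, $m_0$ primitive, $Q^*(m_0)$ given, and $m_0$ in a given set of residues modulo $N_0$. There are $\ll M^3$ classes. By (\ref{eq: hole}) we have $\sum_mw_me(-m\cdot\alpha_g)F_Y(g^\tp m)\leq-1$ for all $g$. So some class $\cC$ contributes $\gg M^{-3}$, in absolute value, to the average over $g$.

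Let $\sigma$ be the common law of $g^\tp m$ for $m\in\cC$, and define a bounded locally constant function on its support by
$$\phi(\xi)=\bE_{m\in\cC}\,w_m\,\bE\big[e(m\cdot\alpha_g)\mid g^\tp m=\xi\big].$$
The contribution of $\cC$ is $|\cC|\int F_Y\overline\phi\,d\sigma$. Cauchy--Schwarz and (\ref{eq: energy}) give
$$M^{d-17}\ll|\cC|\int|\phi|^2d\sigma=\bE_g\sum_{m\in\cC}a_g(m)e(-m\cdot\alpha_g),\qquad a_g(m)=w_m\phi(g^\tp m).$$
In particular $|\cC|\gg M^{d-17}$, so $t\leq M^{O(1/d)}$. Squaring the inner sum and applying Cauchy--Schwarz over the $\ll M^d$ differences removes $\alpha_g$ and yields
$$\bE_g\sum_{m_1+m_4=m_2+m_3}a_g(m_1)\overline{a_g(m_2)a_g(m_3)}a_g(m_4)\gg M^{3d-68}.$$
By (\ref{eq: generic}), some quadruple with $D_3(m_1,m_2,m_3)\leq M^{300/d}$ contributes $\gg M^{-68}$. Apply Lemma~\ref{lemma: correlation} with $R=M^{11000/d}$. We obtain a rational $v_0$ with $|\int\phi(\xi)e(-v_0\cdot\xi)\,d\sigma|\geq M^{-O(1)}$. By the definition of $\phi$, this means that
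$$\Big|\bE_g\sum_{m\in\cC}w_me(m\cdot\beta_g)\Big|\geq M^{d-O(1)},\qquad\beta_g=\alpha_g-gv_0.$$

So the inner sum is at least $M^{d-O(1)}$ in absolute value with probability at least $M^{-O(1)}$. Fix such a $g$. Detect the primitivity of $m_0$ by M\"obius inversion. The divisors $t'>M^{K/d}$ contribute $\ll M^{d-K/2}$, which is negligible for a large absolute $K$. Now fix $t'$, fix $m$ modulo $tt'N_0$, and detect the value of $Q^*(m)$ by an integral over $\theta$. This loses a factor $M^{O(1)}$ and leaves a sum as in Lemma~\ref{lemma: Weyl}, with $L=M$ and $H=M^{O(1/d)}$. Hence $\beta_g=z_g+\beta_g'$, where $z_g$ has order at most $M^{O(1/d)}$ and $\|\beta_g'\|\leq M^{-1+O(1/d)}$.

There are $M^{O(1)}$ possibilities for $g^{-1}z_g$, and $M^{O(1)}$ possibilities for $\beta_g'$ up to an error of $1/M$. Take the most likely pair $(v_1,\beta)$, and put $v_*=v_0+v_1$. Then $E=\{g:\|\alpha_g-gv_*-\beta\|\leq1/M\}$ has measure at least $M^{-O(1)}$. For $g\in E$ we have $\|g(y-v_*)-\beta\|\geq\epsilon-1/M\geq\epsilon/2$.
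\end{proof}

\subsection{Points of large order}

Let $\bE_b$ denote conditional expectation given $g$ modulo $b$. The threshold $M^2$ in the next proposition is the source of the exponent $2(d+1)$.

\begin{prop}\label{prop: circle method}
Let $v$ have order $q\geq M^2$, let $\|\beta\|\leq M^{c-1}$, and put $\psi_v(g)=\psi(gv-\beta)$. Then for all $b\leq M^c$, uniformly on $\Gamma$,
$$\bE_{N_0}\psi_v\ll M^2/q\qquad\text{and}\qquad\bE_{N_0b}\psi_v-\bE_{N_0}\psi_v\ll M^{-2}.$$
\end{prop}

\begin{proof}
Write $v=a/q$ with $a\in\bZ^d$ primitive, and put
$$T=Q(a),\quad q'=q\gcd(2Aa,q),\quad b'=\gcd(N_0^2b,q),\quad L=q/M,\quad H=L^c.$$
Then $L\geq M$, $q'\ll L^2$, $b'\ll H$ and $\|q\beta\|\leq LH$. Note that $\gcd(2Ax,q)$ is constant on $\Gamma a$ and divides $2\det A$. By Lemma~\ref{lemma: orbits}(i) and Hensel's lemma, the orbit $\Gamma(N_0b)ga$ modulo $q$ is a disjoint union of sets
$$\{x\in U:Q(x)\equiv T\bmod q'\},\qquad U=\{x\in\bZ^d:x\equiv a'\bmod b',\ \gcd(x,q)=1\},$$
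with $a'\in\Gamma(N_0b)ga$. On $U$, the value of $Q(x)$ modulo $q'$ depends only on $x$ modulo $q$. We show that the mean of $\psi(x/q-\beta)$ over such a set is $I+O(L^{-2})$, where $I\ll M^2/q$, and where $I$ depends on $b$, $g$ and $a'$ only through $g$ modulo $N_0$. This implies both assertions.

For $\rho\in\bQ/\bZ$ of order $\ell$ and for $\theta\in\bR$, put
$$\fS(\rho)=\bE_{x\in U}e(\rho(Q(x)-T)),\qquad\fI(\theta)=\int\widehat W(x)\,e\big(\theta(Q(q\beta+Lx)-T)\big)\,dx.$$
M\"obius inversion and (\ref{eq: Gauss}) give $\fS(\rho)\ll(\ell/b'^2)^{-d/3}$. Also $\fI(0)=1$ and $\fI(\theta)\ll\min(1,(|\theta|L^2)^{-d/2})$. The mean of $1+\psi(x/q-\beta)$ is $\Sigma/\Sigma_0$, where
$$\Sigma=\sum_{q'\vartheta=0}\bE_{x\in U}\,e(\vartheta(Q(x)-T))\big(1+\psi(x/q-\beta)\big),\qquad\Sigma_0=\sum_{q'\vartheta=0}\fS(\vartheta).$$

\textbf{Step 1: reduction to major arcs.} By (\ref{eq: psi}), the term $\vartheta$ of $\Sigma$ equals
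$$\frac{1}{L^d\operatorname{dens}(U)}\sum_{x\in U}\widehat W\Big(\frac{x-q\beta}L\Big)e(\vartheta(Q(x)-T)),$$
and $\operatorname{dens}(U)\asymp b'^{-d}$. Detect $\gcd(x,q)=1$ by a M\"obius sum over the divisors $t$ of $q$ that are prime to $b'$. Each $t>H^2$ contributes $\ll H^{-d}$, here and in $\fS$. To the other $t$ we apply Lemma~\ref{lemma: Weyl}, with $H^4$ in place of $H$. As $d$ is large, the term is $O(L^{-10})$ unless $\vartheta=\rho+\theta$ with $\ell\leq H^{O(1)}$ and $|\theta|\leq H^{O(1)}L^{-2}$.

Since $c$ is small, such a representation is unique. The factor $\widehat W((x-q\beta)/L)e(\theta Q(x))$ is then smooth at scale $L/H^{O(1)}$, while the other factors have period $H^{O(1)}$. By Poisson summation the term is $\fS(\rho)\fI(\theta)+O(L^{-10})$. The bounds on $\fS$ and $\fI$ let us complete the sums:
$$\Sigma=\sum_{\rho\in\bQ/\bZ}\fS(\rho)\sum_{\theta\in-\rho+\frac1{q'}\bZ}\fI(\theta)+O(L^{-2}).$$
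The terms with $\theta=0$ add up to $\Sigma_0$.

\textbf{Step 2: the singular series.} Let $\cP$ be the set of primes that divide $q$ to a higher power than they divide $N_0$. Split $\rho=\rho_1+\rho_2$ into its parts at $\cP$ and away from $\cP$, so that $\fS(\rho)=\fS(\rho_1)\fS(\rho_2)$.

Let $p\in\cP$. On $U$ the gradient $2Ax$ has the same $p$-adic valuation as $q'/q$. By Hensel's lemma, $Q$ maps each class modulo $q$ in $U$ uniformly onto a coset of $q'\bZ_p$. So $\fS(\rho_1)=0$ unless $q'\rho_1=0$, and $\rho_1$ does not affect the range of $\theta$. The factor of $\Sigma_0$ at $p$ is at least $1$ if $p\mid b'$, again by Hensel's lemma. Otherwise it is $1+O_G(p^{-2})$, as in Lemma~\ref{lemma: orbits}.

Away from $\cP$, the set $U$ is the class of $ga$ modulo a fixed divisor of $N_0$, and the congruence for $Q$ holds automatically. So $\fS(\rho_2)$ depends only on $g$ modulo $N_0$, and $\fS(\rho_2)\ll\ell_2^{-d/2}$, where $\ell_2$ is the order of $\rho_2$. Moreover $\Sigma_0=q_2'\sum_{\rho_1}\fS(\rho_1)\gg1$, where $q_2'$ is the part of $q'$ away from $\cP$. We conclude that $\Sigma/\Sigma_0=1+I+O(L^{-2})$ with
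$$I=\frac1{q_2'}\sum_{\rho_2}\fS(\rho_2)\sum_{0\neq\theta\in-\rho_2+\frac1{q'}\bZ}\fI(\theta).$$
Each $\theta$ here is a non-zero multiple of $1/(q'\ell_2)$, so the inner sum is $\ll\ell_2q/L^2=\ell_2M^2/q$. Hence $I\ll M^2/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: orthogonal}]
We may assume $|Y|\geq M^{2d}$. Take $v_*$, $\beta$ and $E$ from Proposition~\ref{prop: fixed ball}, and translate $Y$ so that $v_*=0$. Put
$$\Pi=\sum_{b\leq M^c}\sum_{t\mid b}\mu(b/t)\,\bE_t.$$
Since $\Gamma$ is a product over primes, $\Pi$ is the orthogonal projection onto the span of the functions of $g$ modulo $b$, for $b\leq M^c$. The sum has at most $M$ terms. We have $\Pi\bE_{N_0}=\bE_{N_0}$ and $\bE_t=\bE_t\bE_{N_0t}$, so Proposition~\ref{prop: circle method} gives $\Pi\psi_v\ll M^2/q+M^{-1}$ for $v$ of order $q\geq M^2$. Hence there is $C_1=C_1(G)$ such that $|\Pi\psi_v|\leq1/2$ whenever $q>C_1M^2$.

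Only $\ll M^{2d+2}$ points have order at most $C_1M^2$. Let $Y'$ be the set of the other points of $Y$. It suffices to show that $|Y'|<M^{2d}$, so suppose not.

Put $X=\bE_{y\in Y'}\psi_y$ and $u=1_E-\Pi1_E$. Then $\|u\|_2\leq1$ and $\|u\|_\infty\ll M$. As $X\leq-1$ on $E$,
$$\langle X,u\rangle=\langle X-\Pi X,1_E\rangle\leq-\bP(E)/2.$$
Let $u_m$ be the conditional expectation of $u$ given $g^\tp m$. Since $X(g)=\sum_mw_me(-m\cdot\beta)F_{Y'}(g^\tp m)$, Cauchy--Schwarz and (\ref{eq: energy}) give $\bP(E)^2\ll M^{11}\bE_{m\in B(M)}\|u_m\|_2^2$. Also $\bE_m\|u_m\|_2^2=\langle u,\bE_mu_m\rangle\leq\|\bE_mu_m\|_2$. Therefore
\begin{equation}\label{eq: final}
\bE_{m,m'\in B(M)}\langle u_m,u_{m'}\rangle\geq M^{-O(1)}.
\end{equation}

On the other hand, if $v$ has order at most $M^c$ then
$$\bE_g\,u_m(g)e(-v\cdot g^\tp m)=\bE_g\,u(g)e(-v\cdot g^\tp m)=0.$$
Apply Lemma~\ref{lemma: correlation} with $r=2$ and $R=M^{c/32}$. It shows that $\langle u_m,u_{m'}\rangle\ll M^2R^{-d/4}$ whenever $D_2(m,m')\leq R^{1/40}$. By (\ref{eq: generic}), the other pairs form a proportion $\ll R^{-d/160}$. So the left side of (\ref{eq: final}) is $\ll M^{2-cd/5120}$. This is a contradiction once $d$ exceeds an absolute constant. Hence $|Y|\ll M^{2d+2}\ll\epsilon^{-2d-2}$.
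\end{proof}

\end{document}
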